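\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Rees algebras of linearly presented ideals and modules\\ by a dimension count}
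\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a linearly presented module of projective dimension one over $k[x_1,\ldots,x_d]$, for instance a linearly presented perfect ideal of height two. Suppose that $E$ satisfies $G_{d-1}$ and that its presentation matrix has rank one modulo $d-1$ of the variables. Costantini, Price and Weaver found the defining ideal of the Rees algebra $\R(E)$ and showed that $\R(E)$ is Cohen-Macaulay. We give a short proof of their theorem, for all ranks at once and over any field. Apart from basic facts on dimension and depth, it quotes only the classical theorem on the maximal minors of a generic matrix.
\end{abstract}

\maketitle

\section{Introduction}

The Rees algebra of an ideal $I$ in a Noetherian ring $R$ is the ring $\R(I)=R[It]$, whose $\Proj$ is the blowup of $\Spec R$ along $V(I)$. More generally, the Rees algebra $\R(E)$ of a module $E$ with a rank is its symmetric algebra modulo $R$-torsion. A choice of $n$ generators of $E$ gives a presentation $\R(E)\cong R[T_1,\ldots,T_n]/\J$, and a basic problem is to write down generators of the \textit{defining ideal} $\J$.

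Most answers depend on a condition that goes back to Artin and Nagata \cite{AN72}. A module $E$ of rank $e$ satisfies $G_s$ if $\mu(E_\q)\leq \hgt\q+e-1$ for all primes $\q$ with $1\leq\hgt\q\leq s-1$. For linearly presented perfect ideals of height two in $k[x_1,\ldots,x_d]$ that satisfy $G_d$, the ideal $\J$ was found by Morey and Ulrich \cite{MU96}, and their result was carried over to modules in \cite{SUV03}. Ideals that satisfy only $G_{d-1}$ were studied by Nguyen \cite{Ng14,Ng17} when $n=d+1$ or $d=3$; see also \cite{DRS18} and the more recent \cite{FRS25}. Costantini, Price and Weaver \cite{CPW1} extended Nguyen's results as follows.

\begin{thmx}[\cite{CPW1}]\label{A}
Let $k$ be a field, $d\geq3$, and $R=k[x_1,\ldots,x_d]$. Let $I$ be a perfect ideal of height two with $n\geq d+1$ generators, satisfying $G_{d-1}$ but not $G_d$. Suppose that its Hilbert-Burch matrix $\varphi$ has linear entries, that $I_1(\varphi)=(x_1,\ldots,x_d)$, and that $\varphi$ has rank one modulo $(x_1,\ldots,x_{d-1})$. Write
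$$[T_1\ldots T_n]\cdot\varphi=[\ell_1\ldots\ell_{n-1}]=[x_1\ldots x_{d-1}\;\;x_dT_n]\cdot M,$$
where $M$ has entries in $k[T_1,\ldots,T_n]$. Then $\R(I)$ is a Cohen-Macaulay domain, and
$$\J=(\ell_1,\ldots,\ell_{n-1}):(x_1,\ldots,x_{d-1})=(\ell_1,\ldots,\ell_{n-1})+I_d(M).$$
\end{thmx}

\begin{thmx}[\cite{CPW1}]\label{B}
With $R$ as above, let $E$ be a module of projective dimension one and rank $e>0$ with $n\geq d+e$ generators, satisfying $G_{d-1}$ but not $G_d$. Suppose that $E$ is presented by an $n\times(n-e)$ matrix $\varphi$ with linear entries, that $I_1(\varphi)=(x_1,\ldots,x_d)$, and that $\varphi$ has rank one modulo $(x_1,\ldots,x_{d-1})$. Define $\ell_1,\ldots,\ell_{n-e}$ and $M$ as in Theorem~\ref{A}. Then $\R(E)$ is a Cohen-Macaulay domain, and
$$\J=(\ell_1,\ldots,\ell_{n-e}):(x_1,\ldots,x_{d-1})=(\ell_1,\ldots,\ell_{n-e})+I_d(M).$$
\end{thmx}

In both statements the generators are chosen so that $M$ exists, which is always possible by Remark~\ref{form}.

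The proof in \cite{CPW1} first describes $\J$ as a saturation, using the linear type theorem of \cite{HSV}. It then shows that $I_d(M)$ is prime by results of Boswell and Mukundan \cite{BM16}, and applies the theory of residual intersections \cite{HU90}. Modules are reduced to ideals through generic Bourbaki ideals \cite{SUV03} and a deformation argument. A second proof, of a more general theorem, is given by the same authors in \cite{CPW2}. It replaces Bourbaki ideals by successive approximations of $\R(E)$, and still uses a linear type theorem \cite{Av81} and residual intersections.

The proof given here needs none of these tools. Let $A$ be the ring defined by the proposed equations. We bound the dimension of the fibers of $\Spec A\to\Spec R$, and find that $\dim A\leq d+e$ and that a component of dimension $d+e$ must dominate $\Spec R$. Since $A$ is a specialization of a generic Cohen-Macaulay ring, the first fact makes $A$ Cohen-Macaulay. The second then makes it torsion-free over $R$, so $A=\R(E)$. The main point is Proposition~\ref{key}, which obtains the one delicate bound directly from $G_{d-1}$. It takes the place of the primality of $I_d(M)$, which now follows from the theorem.

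Several ingredients are borrowed. The normal form of $\varphi$ and the use of its submatrices come from \cite{Ng17,CPW1}. Counting dimensions fiber by fiber, and deducing torsion-freeness from unmixedness, are standard for symmetric algebras \cite{Av81,HR86}. The generic ring is a variety of complexes, and Proposition~\ref{generic} is a known special case of \cite{DS81,Hu81}; see also \cite{BKM90}. We include a short proof of it, by the method of principal radical systems of Hochster and Eagon \cite{HE71}. Varieties of complexes were specialized to Rees algebras by H\`a \cite{Ha}, for general points in the plane, and specialization from the generic case also underlies the results of \cite{HU90} used in \cite{CPW1}.

Section~\ref{prelim} fixes notation and treats the generic ring. Section~\ref{main} contains the dimension count and the proofs of both theorems.

\section{Preliminaries}\label{prelim}

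\subsection{Blowup algebras}
Let $R=k[x_1,\ldots,x_d]$ and $\m=(x_1,\ldots,x_d)$. Let $E$ be the cokernel of an $n\times m$ matrix $\varphi$ over $R$. Set
$$S=R[T_1,\ldots,T_n],\qquad [\ell_1\ldots\ell_m]=[T_1\ldots T_n]\cdot\varphi,\qquad \LL=(\ell_1,\ldots,\ell_m).$$
Then $S/\LL$ is the symmetric algebra of $E$, and $\J/\LL$ is its $R$-torsion. The ring $\R(E)=S/\J$ is a domain, because it embeds in the polynomial ring $(S/\LL)\otimes_R\operatorname{Quot}(R)$. The special fiber ring is $\F(E)=\R(E)/\m\R(E)$.

For a prime $\q$, we write $\rk_\q$ for the rank of a matrix over the residue field at $\q$. The fiber of $\Spec (S/\LL)$ over $\q\in\Spec R$ is an affine space of dimension $\mu(E_\q)=n-\rk_\q\varphi$.

\subsection{Dimension and depth}
We use two standard facts.
\begin{itemize}
\item[(F1)] Let $f\colon X\to Y$ be a morphism of schemes of finite type over $k$. If $\xi\in X$ and $\eta=f(\xi)$, then
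$$\dim\overline{\{\eta\}}\;\leq\;\dim\overline{\{\xi\}}\;\leq\;\dim\overline{\{\eta\}}+\dim f^{-1}(\eta).$$
This is the additivity of transcendence degree.
\item[(F2)] Let $D$ be a standard graded Cohen-Macaulay $k$-algebra. Every associated prime $Q$ of $D$ is homogeneous and has $\dim D/Q=\dim D$. If $f_1,\ldots,f_c$ are forms of positive degree and $\dim D/(f_1,\ldots,f_c)\leq\dim D-c$, then equality holds and the quotient is Cohen-Macaulay. See \cite[\S\S1.5, 2.1]{BH}.
\end{itemize}

\subsection{Generic matrices}
Let $Z$ be an $r\times s$ matrix of indeterminates, where $1\leq r\leq s$. The only other result we quote is the following.

\begin{thm}[{\cite{HE71}, \cite[\S7.3]{BH}}]\label{minors}
The ideal $I_r(Z)$ of $k[Z]$ is a Cohen-Macaulay prime of height $s-r+1$.
\end{thm}

\begin{prop}\label{generic}
Let $y=[y_1\ldots y_r]$ be a row of new indeterminates. Then $H=I_1(yZ)+I_r(Z)$ is a Cohen-Macaulay prime of height $s$ in $U=k[y,Z]$.
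\end{prop}

\begin{proof}
We may assume that $k$ is algebraically closed. If $r=1$, then $H$ is generated by the entries of $Z$. Let $r\geq2$, and obtain $y'$ and $Z'$ by deleting $y_r$ and the last row of $Z$. By induction and Theorem~\ref{minors},
$$\fa=(y_r)+I_1(y'Z')+I_{r-1}(Z')\qquad\text{and}\qquad\fb=(y)+I_r(Z)$$
are Cohen-Macaulay primes of height $s+1$, and $\fa+\fb=(y)+I_{r-1}(Z')$ is Cohen-Macaulay of height $s+2$.

We claim that $H+(y_r)=\fa\cap\fb$. The inclusion $\subseteq$ is clear. Cramer's rule gives $(y')I_{r-1}(Z')\subseteq I_1(y'Z')$, so every $f\in\fa$ is congruent modulo $(y_r)+I_1(yZ)$ to some $g\in k[Z]$. If also $f\in\fb$, then $g\in\fb\cap k[Z]=I_r(Z)$, which proves the claim. Thus $H+(y_r)$ is radical. It is Cohen-Macaulay of height $s+1$, by the depth lemma applied to
$$0\longrightarrow U/(\fa\cap\fb)\longrightarrow U/\fa\oplus U/\fb\longrightarrow U/(\fa+\fb)\longrightarrow0.$$

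A point $(y,Z)$ lies in $V(H)$ exactly when $y$ is a multiple of a nonzero vector $v$ with $vZ=0$. Let $W$ be the linear space on which $y'$ and the last row of $Z$ vanish. Then $V(H)$ is the image of $\mathrm{GL}_r\times W$ under $(g,y,Z)\mapsto(yg,g^{-1}Z)$. Hence $P=\sqrt H$ is prime, and $y_r\notin P$. As $H+(y_r)$ is radical, it contains $P$, and so $P=H+y_rP$. Nakayama's lemma gives $P=H$. Now $y_r$ is regular on $U/H$, and the proposition follows from what we proved about $H+(y_r)$.
\end{proof}

\section{Linearly presented modules and ideals}\label{main}

We work under the following hypotheses. The failure of $G_d$ and the equality $I_1(\varphi)=\m$ will not be needed.

\begin{set}\label{setting}
Let $R=k[x_1,\ldots,x_d]$ with $d\geq3$, and put $\p=(x_1,\ldots,x_{d-1})$. Let $E$ be a module of rank $e>0$ presented by an $n\times m$ matrix $\varphi$, where $m=n-e\geq d$. Assume that
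\begin{itemize}
\item[(i)] the entries of $\varphi$ are linear forms;
\item[(ii)] $\varphi$ has rank one modulo $\p$;
\item[(iii)] $E$ satisfies $G_{d-1}$, that is, $\rk_\q\varphi\geq m+1-\hgt\q$ whenever $1\leq\hgt\q\leq d-2$.
\end{itemize}
\end{set}

\begin{rem}\label{form}
Modulo $\p$, the matrix $\varphi$ is $x_d$ times a constant matrix of rank one. After row and column operations over $k$, we may therefore assume that $x_d$ occurs only in the bottom right entry of $\varphi$, with coefficient $1$. Then
\begin{equation}\label{equations}
[\ell_1\ldots\ell_{m-1}]=[x_1\ldots x_{d-1}]\cdot B',\qquad \ell_m\equiv x_dT_n \pmod{\p S},
\end{equation}
where $B'=(b_{ij})$ is a $(d-1)\times(m-1)$ matrix of linear forms in $k[T]=k[T_1,\ldots,T_n]$. The matrix $M$ of the introduction is unique, and it is
$$M=\begin{pmatrix}B'&*\\0&1\end{pmatrix},\qquad\text{so that}\qquad I_d(M)=I_{d-1}(B').$$
If the generators of $E$ are already such that $M$ exists, then $x_d$ occurs only in the last row of $\varphi$. In that case column operations suffice, and they change neither $\LL$ nor $I_d(M)$.
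\end{rem}

Let $\varphi_1$ be $\varphi$ without its last column, and let $\varphi'$ be $\varphi_1$ without its last row. Both matrices have entries in $R'=k[x_1,\ldots,x_{d-1}]$.

\begin{lemma}\label{ranks}
In Setting~\ref{setting}, the following bounds hold.
\begin{itemize}
\item[{\rm(a)}] $\rk_\q\varphi\geq m+1-\hgt\q$ for every nonzero homogeneous prime $\q$ of $R$ with $\p\not\subseteq\q$.
\item[{\rm(b)}] $\rk_\q\varphi'\geq m-1-\hgt\q$ for every prime $\q$ of $R'$ with $\hgt\q\leq d-2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (iii) we may assume that $\hgt\q=d-1$. The prime $\q'=\q\cap R'$ has height at least $d-2$, as $R=R'[x_d]$. It is homogeneous and misses one of $x_1,\ldots,x_{d-1}$, so its height is exactly $d-2$. Applying (iii) to $\q'R$, we get
$$\rk_\q\varphi\;\geq\;\rk_\q\varphi_1\;=\;\rk_{\q'R}\varphi_1\;\geq\;\rk_{\q'R}\varphi-1\;\geq\; m-(d-2)\;=\;m+1-\hgt\q.$$

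(b) If $\q\neq0$, apply (iii) to $\q R$; deleting a row and a column lowers the rank by at most two. If the bound fails for $\q=0$, then $\varphi'w=0$ for some $w\in R^{m-1}$ whose entries have greatest common divisor $1$. Thus $\varphi_1w=(0,\ldots,0,c)^{t}$ with $c\in\m$. Modulo a height one prime containing $c$, the vector $w$ is a nontrivial relation among the columns of $\varphi_1$. So $\varphi$ has rank less than $m$ at this prime, contrary to (iii).
\end{proof}

\begin{prop}\label{key}
In Setting~\ref{setting}, we have $\dim k[T]/\big((T_n)+I_{d-1}(B')\big)\leq d+e-2$.
\end{prop}

\begin{proof}
Let $X\subseteq\mathbb{P}^{d-2}_k\times\mathbb{A}^n_k$ be defined by $T_n,\ell_1,\ldots,\ell_{m-1}$, where $\mathbb{P}^{d-2}_k=\Proj R'$. The closure of a point $\q\in\mathbb{P}^{d-2}_k$ has dimension $d-2-\hgt\q$. The fiber of $X$ over $\q$ is the linear space given by $T_n=0$ and $[T_1\ldots T_{n-1}]\cdot\varphi'=0$. By Lemma~\ref{ranks}(b), its dimension is
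$$n-1-\rk_\q\varphi'\;\leq\; e+\hgt\q.$$
So $\dim X\leq d+e-2$ by (F1). On the other hand, by \eqref{equations}, the image of $X$ in $\mathbb{A}^n_k$ consists of the points where $T_n$ vanishes and the rows of $B'$ are linearly dependent. This is $V\big((T_n)+I_{d-1}(B')\big)$, and its dimension is at most $\dim X$.
\end{proof}

\begin{thm}\label{defideal}
In Setting~\ref{setting}, $\R(E)$ is a Cohen-Macaulay domain of dimension $d+e$, and
$$\J=\LL:\p=\LL+I_{d-1}(B').$$
\end{thm}

\begin{proof}
Put $A=S/(\LL+I_{d-1}(B'))$. Let $Q$ be a homogeneous prime of $A$, and let $\q$ be its contraction to $R$. We claim that
\begin{equation}\label{count}
\dim A/Q\leq d+e,\quad\text{with strict inequality if }\q\neq0.
\end{equation}
Suppose first that $\p\not\subseteq\q$. As $A$ is a quotient of $S/\LL$, (F1) gives
$$\dim A/Q\leq(d-\hgt\q)+(n-\rk_\q\varphi).$$
The right side is $d+e$ if $\q=0$, and at most $d+e-1$ otherwise, by Lemma~\ref{ranks}(a). Suppose next that $\p\subseteq\q$. By \eqref{equations}, $Q$ contains $x_d$ or $T_n$. So $A/Q$ is a quotient of one of the rings
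$$k[T]/I_{d-1}(B'),\qquad k[x_d,T]/\big((T_n)+I_{d-1}(B')\big).$$
The dimension of each exceeds that of the ring in Proposition~\ref{key} by at most one, so it is at most $d+e-1$. This proves \eqref{count}. In particular $\dim A\leq d+e$.

Now take $U$ and $H$ as in Proposition~\ref{generic}, with $r=d-1$, $s=m-1$, $y=[x_1\ldots x_{d-1}]$ and $Z=(z_{ij})$. Write $N=(d-1)(m-1)$. The ring $D=(U/H)[x_d,T]$ is Cohen-Macaulay of dimension
$$(d-1)+N-(m-1)+1+n\;=\;d+e+(N+1).$$
By \eqref{equations}, $A$ is the quotient of $D$ by the $N+1$ forms $z_{ij}-b_{ij}$ and $\ell_m$. So $A$ is Cohen-Macaulay of dimension $d+e$ by (F2). By (F2) and \eqref{count}, every associated prime of $A$ contracts to zero in $R$. That is, $A$ is torsion-free over $R$.

Cramer's rule and the definition of $\J$ give
$$\LL+I_{d-1}(B')\subseteq\LL:\p\subseteq\J.$$
The image of $\J$ in $A$ is $R$-torsion, hence zero. So the three ideals are equal and $A=\R(E)$.
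\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Theorem~\ref{B} is Theorem~\ref{defideal} together with Remark~\ref{form}. The ideal $I$ of Theorem~\ref{A} is a module of rank one, presented by the $n\times(n-1)$ matrix $\varphi$, and $R[It]$ is its symmetric algebra modulo torsion. So Theorem~\ref{A} is the case $e=1$.
\end{proof}

The description of the special fiber ring in \cite{CPW1} follows as well.

\begin{cor}
In Setting~\ref{setting}, $\F(E)\cong k[T]/I_{d-1}(B')$ is a Cohen-Macaulay domain of dimension $d+e-1$.
\end{cor}

\begin{proof}
The isomorphism follows from Theorem~\ref{defideal}. This ring is the part of $\R(E)$ of degree zero in $x_1,\ldots,x_d$, so it is a domain. Its dimension is at most $d+e-1$ by Proposition~\ref{key}. It is also the quotient of $(k[Z]/I_{d-1}(Z))[T]$ by the $N$ forms $z_{ij}-b_{ij}$. That ring is Cohen-Macaulay of dimension $N+d+e-1$ by Theorem~\ref{minors}, so (F2) applies.
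\end{proof}

\end{document}
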